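# THE HITCHIN–KOBAYASHI CORRESPONDENCE ON A SUPERCURVE (SUPERVORTICES)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vortex equations are extended to compact supercurves of dimension $(1,1)$, split or not, and a Hitchin–Kobayashi correspondence is proved for them in every rank. Under a curvature condition on the metric, all the extensions to the supercurve of a bundle with sections carry exactly one solution if and only if that pair is stable and has no odd endomorphisms. It is deduced that the moduli space of abelian supervortices is the supersymmetric product of the conjugate supercurve. For SUSY-curves, the Narasimhan–Seshadri and non-abelian Hodge correspondences are also established, and the locus where they fail is determined.

## 1. Introduction

A stable holomorphic object on a compact Riemann surface $X$ carries a preferred Hermitian metric. This principle, the Hitchin–Kobayashi correspondence, identifies moduli spaces of Algebraic Geometry with spaces of solutions of gauge-theoretic equations.

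In geometry it begins with the theorem of Narasimhan and Seshadri [21] on stable bundles and unitary representations. Hitchin [15], Simpson [22], Donaldson [10] and Corlette [7] extended it to Higgs bundles and arbitrary irreducible representations.

In physics its first instance is the theory of vortices. By the theorems of Bradlow [4] and García-Prada [13], the abelian vortices of vortex number $p$ are the points of $S^pX$, once the parameter $\tau$ is large. In higher rank, vortices correspond to stable bundles with sections ([5], [3]).

Domínguez Pérez, Hernández Ruipérez and Sancho de Salas [9] began a supersymmetric version of this theory. They proved that the positive superdivisors of degree $p$ on a supercurve $\mathcal X$ are parametrized by the supersymmetric product $S^p\mathcal X^c$ of the conjugate supercurve, and they proposed it as the space of supervortices. They gave no equations, and left the analytic theory open. The algebraic theory has since grown considerably ([2], [6]).

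The closest analytic results we know are the following. Giddings and Nelson [14] studied connections on line bundles over SUSY-curves and found that a bundle of degree zero need not be flat. The relation between Bogomolny equations and supersymmetry in flat space is well known to physicists ([12], [19]). Zeitlin [24] studies $GL(1|1)$ Higgs bundles, where it is the structure group that is graded. We know of no earlier Hitchin–Kobayashi theorem for vortices, or for bundles of higher rank, on a supercurve. We prove one here.

The plan is the following.

Part 2 solves an equation on the ordinary curve $X$. Eliminating the auxiliary field from the superconformal vortex equation does not give Bradlow's equation. It gives an equation of degree two in $\phi\phi^*$, of the type that governs Chern–Simons vortices ([16], [17]). We show that, under a sign condition, stability still gives existence and uniqueness.

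In Part 3 we introduce the supervortex equations. On a SUSY-curve they depend on a superconformal metric, and they are the Bogomolny equations of the superfield Yang–Mills–Higgs functional. On an arbitrary supercurve we use an explicit class of Hermitian metrics, which exist on every supercurve.

Part 4 contains the main result, Theorem 3. Existence and uniqueness hold for all the extensions of a pair $(E,\phi)$ exactly when it is stable and $\operatorname{Hom}(\operatorname{Coker}\phi,E\otimes\mathcal L)=0$, where $\mathcal L$ is the line bundle of odd functions. The second condition has no classical counterpart and does not follow from the first. It holds whenever $\phi$ generically generates $E$. Hence the abelian supervortices are the points of $S^p\mathcal X^c$, for every $\mathcal L$ and all odd moduli, as proposed in [9].

Part 5 deals with SUSY-curves. We derive the Bogomolny identity and show that our curvature hypothesis cannot be removed. We then prove the Narasimhan–Seshadri and non-abelian Hodge correspondences, which hold precisely where $H^0(X,\operatorname{End}E\otimes\mathcal L)=0$.

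The estimates of Part 2 follow the methods of Donaldson [11] and Simpson [22]. Treating the holomorphic and antiholomorphic odd parameters as independent is standard in string theory (see Witten [23]).

## 2. Vortices on the underlying curve

### 1. Definitions

Let $X$ be a compact connected Riemann surface with an area form $\omega=i\omega_0\,dz\wedge d\bar z$. We write $\partial=\partial/\partial z$, $\bar\partial=\partial/\partial\bar z$ and $\Delta=\omega_0^{-1}\partial\bar\partial$. Let $E$ be a holomorphic bundle of rank $r$ and degree $p$. For a Hermitian metric $h$, written in a holomorphic frame, put
$$\alpha=h^{-1}\partial h,\qquad K_h=-\omega_0^{-1}\bar\partial\alpha,\qquad \partial_h=\partial+[\alpha,\ ],\qquad \Box=-\omega_0^{-1}\bar\partial\partial_h .$$
Then $\int\operatorname{tr}K_h\,\omega=2\pi p$, and the derivative of $K_h$ in the direction $hv$ is $\Box v$.

A *pair* is such a bundle with a morphism $\phi\colon\mathcal O_X^N\to E$. We put $M=\phi\phi^*=\phi\phi^\dagger h$, where $\dagger$ is the conjugate transpose.

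**Definition 1.** Let $c\in\mathbb R$. A pair is *$c$-stable* if

1. $\deg E'<c\operatorname{rk}E'$ for every subbundle $0\ne E'\subseteq E$;
2. $\deg(E/E')>c\operatorname{rk}(E/E')$ for every subbundle $E'\ne E$ containing the image of $\phi$.

If the pair is stable, a holomorphic endomorphism $f$ with $f\phi=0$ vanishes. Otherwise $E/\operatorname{Ker}f\simeq\operatorname{Im}f$ would have slope both greater and smaller than $c$.

We use the following known result. It is due to Bradlow [5] for $N=1$. See [3, Theorem 3.5] for several sections, and [1], [20] for general theorems containing it in every genus and degree.

**Theorem 1.** *A $c$-stable pair has a metric with $K_h+M=t_0$, where $t_0=2\pi c/\int\omega$.*

### 2. The equation of degree two

Let $b\ge0$ be a constant, and let $a\ge0$ and $t$ be smooth real functions, with $a+b>0$ everywhere. Put $c=\frac1{2\pi}\int t\,\omega$ and consider the equation
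$$K_h+bM^2+aM=t. \tag{1}$$
Its linearization is
$$\ell(v)=\Box v+b(M^2v+MvM)+aMv .$$
For constant $a>0$, equation (1) is a moment map equation of the kind studied in [20]. Our $a$ varies and may vanish, so we argue directly.

**Theorem 2.**

1. *If (1) has a solution, the inequalities of Definition 1 hold weakly. If the pair is not $c$-stable, the solution is not unique.*
2. *If the pair is $c$-stable, (1) has exactly one solution, and $\ell$ is bijective on the smooth sections of $\operatorname{End}E$.*

*Proof.* Put $Q=bM^2+aM$. It is non-negative, with kernel $(\operatorname{Im}\phi)^\perp$. Let $h$ be a solution and $P$ the orthogonal projection onto a subbundle $E'$. The Chern–Weil formula gives
$$2\pi(c\operatorname{rk}E'-\deg E')=\int\operatorname{tr}(PQ)\,\omega+\|\bar\partial P\|^2 .$$
If $E'\supseteq\operatorname{Im}\phi$, we subtract the same identity for $E$ and get
$$2\pi\bigl(\deg(E/E')-c\operatorname{rk}(E/E')\bigr)=\|\bar\partial P\|^2 .$$
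This proves the weak inequalities. In a case of equality, $P$ or $1-P$ is a non-zero parallel projection $P'$ with $P'\phi=0$. Then $h(1+P')$ is a second solution.

From now on let the pair be stable.

a) *Linearization and uniqueness.* For every metric we have
$$\int\operatorname{tr}(v^*\ell v)\,\omega=\|\partial_hv\|^2+\int\bigl(b|Mv|^2+b|M^{1/2}vM^{1/2}|^2+a|M^{1/2}v|^2\bigr)\omega. \tag{2}$$
If this vanishes, $v^*$ is holomorphic and $v^*\phi=0$, so $v=0$. Since $\ell$ is elliptic and self-adjoint, it is bijective.

Any two distinct metrics are joined by a path $h_u=h_0e^{us}$, $0\le u\le1$, with $s\neq0$ self-adjoint. By (2), the function
$$n(u)=\int\operatorname{tr}\bigl(s\,(K_{h_u}+Q_{h_u}-t)\bigr)\omega$$
is strictly increasing. It cannot vanish at both ends, which proves uniqueness.

b) *The continuity method.* Let $h_0$ be the metric of Theorem 1. Join the coefficients $(0,1,t_0)$ to $(b,a,t)$ by a segment. Along it $c$ is constant and $a+b$ has a positive lower bound. The map $h\mapsto h(K_h+Q-t)$ takes Hermitian forms to Hermitian forms. By a) and the implicit function theorem, solvability is an open condition on the segment.

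It remains to bound a solution $h=h_0e^s$ uniformly. We write $(b,a,t)$ for an arbitrary point of the segment, and $C$ for constants independent of it.

c) *Bound for $M$.* The Bochner formula gives
$$\Delta\operatorname{tr}M\ge-\operatorname{tr}(K_hM)=\operatorname{tr}(bM^3+aM^2-tM).$$
At a maximum of $\operatorname{tr}M$, the largest eigenvalue $x$ of $M$ satisfies $bx^3+ax^2\le Cx$. Hence $M$, and by (1) also $K_h$, is bounded in the norm defined by $h$.

d) *Bound for $s$.* Let $\nu$ be the supremum of the operator norm of $s$, and $\|s\|$ its $L^2$ norm. The functions $\operatorname{tr}e^{\pm s}$ are the squared norms of the identity maps between $(E,h_0)$ and $(E,h)$. These maps are holomorphic, so c) gives $\Delta\log\operatorname{tr}e^{\pm s}\ge-C$. By Green's formula,
$$\nu\le C(1+\|s\|). \tag{3}$$
Moreover $\Delta\operatorname{tr}s=\operatorname{tr}(K_{h_0}-K_h)$ is bounded, so $\operatorname{tr}s$ has bounded oscillation.

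Let $n_0$ be the function $n$ for the coefficients $(0,1,t_0)$, on the path from $h_0$ to $h$. Then
$$\int_0^1(n-n_0)\,du=\left[\int\Bigl(\tfrac b2\operatorname{tr}M^2+(a-1)\operatorname{tr}M\Bigr)\omega\right]_{u=0}^{u=1}-\int(t-t_0)\operatorname{tr}s\;\omega .$$
The right side is bounded, by c) and because $t-t_0$ has mean zero. Since $n\le n(1)=0$, we obtain $\int_0^1n_0\,du\le C$.

No non-zero holomorphic endomorphism kills $\phi$. The elliptic estimate and Rellich's lemma therefore give, in the metric $h_0$,
$$\|s\|^2\le C\bigl(\|\bar\partial s\|^2+\|s\phi\|^2\bigr).$$
Suppose $\nu\ge2$. For $0\le u\le1/\nu$ we have $e^{-1}h_0\le h_u\le eh_0$, and so
$$n_0'(u)=\|\bar\partial s\|_{h_u}^2+\|s\phi\|_{h_u}^2\ge\|s\|^2/C .$$
The function $n_0$ increases from $n_0(0)=0$, so $n_0(u)\ge\|s\|^2/(C\nu)$ for $u\ge\frac12$. Thus $\|s\|^2\le C\nu$. Together with (3), this bounds $\nu$.

e) *Higher bounds.* In a holomorphic frame,
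$$\partial\bar\partial h=(\partial h)^\dagger h^{-1}\partial h-\omega_0hK_h .$$
Suppose that the gradients of a sequence of solutions are unbounded. Rescale about points where they are largest, so that the gradients become bounded and have norm 1 at the origin. The rescaled matrices have bounded Laplacians. A subsequence converges in $C^1_{\rm loc}(\mathbb C)$ to a bounded non-constant matrix $h$ with $\partial\bar\partial h\ge0$. But then each function $\xi^\dagger h\xi$, $\xi\in\mathbb C^r$, is bounded and subharmonic on $\mathbb C$, hence constant. This is a contradiction.

So the gradients are bounded, and elliptic regularity bounds all derivatives. Solvability is therefore a closed condition. ∎

## 3. Supervortices

### 1. The smooth superspace of a supercurve

Let $\Lambda$ be a finitely generated complex Grassmann algebra, with maximal ideal $\mathfrak m$ and even part $\Lambda_0$. Let $\mathcal X$ be a smooth proper supercurve of dimension $(1,1)$ over $\Lambda$, with underlying curve $X$. It need not be split. Modulo $\mathfrak m$ its structure sheaf is $\mathcal O_X\oplus\mathcal L$ for a line bundle $\mathcal L$.

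Let $\widetilde{\mathcal X}$ be a second supercurve over $\Lambda$, identified modulo $\mathfrak m$ with the complex conjugate of $\mathcal X$. We use coordinates $(z,\theta)$ and $(\tilde z,\tilde\theta)$ which are complex conjugate modulo $\mathfrak m$. On each chart take the sheaf $C^\infty[\theta,\tilde\theta]\otimes\Lambda$, reading $\tilde z$ as $\bar z$. The coordinate changes glue these sheaves, by Taylor expansion in their nilpotent parts.

We obtain a smooth supermanifold $\Sigma=(X,\mathcal A)$. The sheaf $\mathcal A$ has partitions of unity, and it contains $\mathcal O_{\mathcal X}$ and $\mathcal O_{\widetilde{\mathcal X}}$. The fields $\partial_j\in\{\partial_z,\partial_\theta\}$ span the directions of type $(1,0)$, and the fields $\tilde\partial_l\in\{\partial_{\tilde z},\partial_{\tilde\theta}\}$ span those of type $(0,1)$.

The *reduction* of an object is obtained by killing all nilpotents. Bundles have rank $(r,0)$.

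### 2. Metrics and the supervortex equations

A metric enters the vortex equations through its Laplacian. For us this is an even operator on $\mathcal A$ of the form
$$\gamma=\sum\gamma^{lj}\,\tilde\partial_l\,\partial_j .$$
This form is preserved by coordinate changes. We consider two cases.

**(I) Superconformal metrics.** Here $\mathcal X$ and $\widetilde{\mathcal X}$ are SUSY-curves, conjugate modulo $\mathfrak m$, so that $\mathcal L^2$ is the canonical bundle. In superconformal coordinates put
$$D=\partial_\theta+\theta\partial_z,\qquad \tilde D=\partial_{\tilde\theta}+\tilde\theta\partial_{\tilde z}.$$
A *density* is given by local functions transforming by $\mu=(D\theta')(\tilde D\tilde\theta')\mu'$. A *superconformal metric* is an invertible even density which modulo $\mathfrak m$ has the form
$$\mu=\mu_0(1-\sigma\varrho),\qquad\varrho=i\mu_0\theta\tilde\theta,$$
with $\mu_0$ and $\sigma$ real. We take
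$$\gamma=i\mu^{-1}\tilde DD,\qquad\omega_0=\mu_0^2 .$$
The function $\sigma$ is the reduction of the supercurvature $\gamma(\log\mu)$. We call $\tau\in\mathbb R$ *admissible* if $\tau+\sigma\le0$ on $X$, and we put
$$(b,a,t)=(1,\,-\tau-\sigma,\,-\tau\sigma).$$

**(II) Hermitian metrics.** Here $\mathcal X$ is arbitrary. Choose an area form $\omega$ and a metric $|\theta|^2=e^{-w}$ on $\mathcal L$, with curvature $R=\Delta w$. Choose also a real function $k>R$. Put
$$\delta=\partial_z-w_z\,\theta\partial_\theta,\qquad\tilde\delta=\partial_{\tilde z}-w_{\bar z}\,\tilde\theta\partial_{\tilde\theta},\qquad\varrho=ie^w\theta\tilde\theta .$$
We allow every $\gamma$ which modulo $\mathfrak m$ equals
$$-\omega_0^{-1}\tilde\delta\delta-R\,\theta\partial_\theta-ie^{-w}(1+k\varrho)\,\partial_{\tilde\theta}\partial_\theta .$$
The middle term cancels the first-order part of the first term. So this operator has the required form, with invertible matrix $(\gamma^{lj})$, and it lifts to $\Lambda$ by a partition of unity. Every $\tau\in\mathbb R$ is *admissible*, and we put
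$$(b,a,t)=(0,1,\tau).$$

In both cases $\varrho$ is a global function modulo $\mathfrak m$, and we set $c=\frac1{2\pi}\int t\,\omega$.

In case (II), $c\to+\infty$ as $\tau\to+\infty$. In case (I), replacing $\mu$ by $-\mu$ changes the sign of $\sigma$. If $\int\sigma\omega\ne0$ we may thus take it positive. Then all sufficiently negative $\tau$ are admissible, and $c\to+\infty$ as $\tau\to-\infty$.

**Definition 2.** A *supervortex* consists of a bundle $\mathcal V$ on $\Sigma$, a connection $\nabla$ with curvature of type $(1,1)$, and even morphisms $\Phi\colon\mathcal A^N\to\mathcal V$ and $\Phi^*\colon\mathcal V\to\mathcal A^N$, such that
$$\nabla^{0,1}\Phi=0,\qquad\nabla^{1,0}\Phi^*=0,\qquad\sum\gamma^{lj}\,[\nabla_{\tilde\partial_l},\nabla_{\partial_j}]+\Phi\Phi^*=\tau. \tag{4}$$
Here the bracket is graded. The reduction of $\mathcal V$ carries a Hermitian metric, for which the reduced connection is unitary and the reductions of $\Phi$ and $\Phi^*$ are adjoint. *Gauge equivalences* are the isomorphisms with unitary reduction.

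### 3. Superpairs

**Definition 3.** A *superpair* extending $(E,\phi)$ consists of a holomorphic bundle with $N$ even sections $(\mathcal E,\Phi)$ on $\mathcal X$ reducing to $(E,\phi)$, and a similar object $(\widetilde{\mathcal E},\tilde\Phi)$ on $\widetilde{\mathcal X}$ reducing to the complex conjugate pair. Isomorphisms are required to have complex conjugate reductions.

A *metric* on a superpair is an even $\mathcal A$-valued pairing $H$ of $\widetilde{\mathcal E}$ with $\mathcal E$, whose reduction is a Hermitian metric $h$ on $E$.

In local frames $H$ is an $r\times r$ matrix, and we write $\tilde\Phi$ as an $N\times r$ matrix.

**Lemma 1.** *Supervortices are equivalent to superpairs with a metric satisfying*
$$\mathcal F(H):=\sum\gamma^{lj}\,\tilde\partial_l(H^{-1}\partial_jH)+\Phi\tilde\Phi H-\tau=0. \tag{5}$$

*Proof.* A solution of (5) gives a supervortex on $\mathcal E\otimes\mathcal A$, with $\nabla_{\partial_j}=\partial_j+H^{-1}\partial_jH$, $\nabla_{\tilde\partial_l}=\tilde\partial_l$ and $\Phi^*=\tilde\Phi H$.

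Conversely, take a supervortex. Since the $(0,2)$ curvature vanishes, the local operator $\nabla_{\tilde\theta}+\tilde\theta\nabla_{\tilde z}$ has square $\nabla_{\tilde z}$. Its kernel is therefore that of $\nabla^{0,1}$. Write it as
$$\partial_{\tilde\theta}+\tilde\theta\bar\partial+A_0+\tilde\theta A_1,$$
with $A_0$ and $A_1$ independent of $\tilde\theta$. It kills the matrix $G_0+\tilde\theta G_1$ exactly when
$$G_1=-A_0G_0,\qquad\bar\partial G_0+(A_1+A_0^2)G_0=0 .$$
The last equation has invertible local solutions, by the theorem of Koszul and Malgrange [18] for the complex Lie group $GL_r(\Lambda[\theta]_0)$.

Thus $\mathcal E=\operatorname{Ker}\nabla^{0,1}$ is a holomorphic bundle on $\mathcal X$ which generates $\mathcal V$. In the same way $\widetilde{\mathcal E}=\operatorname{Ker}\nabla^{1,0}\subset\mathcal V^\vee$ is a bundle on $\widetilde{\mathcal X}$. The components of $\Phi$ and $\Phi^*$ are sections of these bundles, and the reduced metric identifies the reduction of $\widetilde{\mathcal E}$ with $\bar E$. If $H$ is the duality pairing, (4) becomes (5). The two constructions are mutually inverse. ∎

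## 4. The correspondence theorem

In this Part, $\gamma$ is of type (I) or (II), and $\tau$ is admissible.

### 1. The equation without odd parameters

When $\Lambda=\mathbb C$, even holomorphic functions do not involve $\theta$. So a superpair is the pull-back of its reduction, and a metric has the form $H=h(1+\varrho B)$, with $B$ a smooth endomorphism of $E$.

**Lemma 2.** *Let $\Lambda=\mathbb C$. Then $H$ solves (5) if and only if $h$ solves (1), and $B=M-\tau$ in case (I) or $B=0$ in case (II).*

*Proof.* In both cases $\Phi\tilde\Phi H=M(1+\varrho B)$. In case (I),
$$H^{-1}DH=\theta\alpha+i\mu_0\tilde\theta B,\qquad i\tilde D(H^{-1}DH)=\mu_0(-B+\varrho K_h).$$
Multiplying by $\mu^{-1}=\mu_0^{-1}(1+\sigma\varrho)$, we find
$$\mathcal F(H)=(M-\tau-B)+\varrho\bigl(K_h+(M-\sigma)B\bigr). \tag{6}$$
This vanishes exactly when $B=M-\tau$ and $K_h+(M-\sigma)(M-\tau)=0$. The latter equation is (1).

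In case (II) we have $\delta\varrho=\tilde\delta\varrho=0$, and
$$H^{-1}\delta H=\alpha+\varrho\,\partial_hB,\qquad H^{-1}\partial_\theta H=ie^w\tilde\theta B .$$
Therefore
$$\mathcal F(H)=(K_h+M-\tau+B)+\varrho\,(\Box+k-R+M)B. \tag{7}$$
The operator $\Box+k-R+M$ is positive, so the vanishing of (7) forces $B=0$. What remains is (1). ∎

### 2. The linearized equation

**Definition 4.** An *odd endomorphism* of $(E,\phi)$ is a section $\psi\in H^0(X,\operatorname{End}E\otimes\mathcal L)$ with $\psi\phi=0$. Equivalently, it is an element of $\operatorname{Hom}(\operatorname{Coker}\phi,E\otimes\mathcal L)$.

Let $H$ solve (5) modulo $\mathfrak m$. Let $U$ be an even section of $\mathfrak m^q\operatorname{End}(\mathcal E\otimes\mathcal A)$, with $q\ge1$. Then
$$\mathcal F(H(1+U))\equiv\mathcal F(H)+TU\pmod{\mathfrak m^{q+1}}, \tag{8}$$
where $T$ is a linear operator depending only on the data modulo $\mathfrak m$.

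**Lemma 3.** *Suppose that $(E,\phi)$ is $c$-stable and has no non-zero odd endomorphism. Then, for every $q\geq1$, $T$ is bijective on the even sections with coefficients in $\mathfrak m^q/\mathfrak m^{q+1}$.*

*Proof.* a) *$q$ even.* Here $U=v+\varrho v'$. Formulas (6) and (7) hold for every invertible $h$, Hermitian or not. So, after an invertible change of unknowns, $T$ is their linearization in the directions $(hv,\dot B)$. In case (I) it is
$$(v,\dot B)\mapsto\bigl(Mv-\dot B,\ \Box v+Mv(M-\tau)+(M-\sigma)\dot B\bigr),$$
and eliminating $\dot B$ leaves $\ell(v)$. In case (II) it is
$$(v,\dot B)\mapsto\bigl(\ell v+\dot B,\ (\Box+k-R+M)\dot B\bigr).$$
Both are bijective by Theorem 2.

b) *$q$ odd, case (I).* Here $U=\theta\psi+\tilde\theta\tilde\psi$, where $\psi$ and $\tilde\psi$ are smooth sections of $\operatorname{End}E\otimes\mathcal L$ and $\operatorname{End}E\otimes\bar{\mathcal L}$ with odd coefficients. Using $B=M-\tau$, we compute
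$$DU+[H^{-1}DH,U]=\psi+\theta\tilde\theta\bigl(\partial_h\tilde\psi-i\mu_0[M,\psi]\bigr).$$
Applying $i\tilde D$ and adding $\mu_0MU$ gives
$$\mu_0TU=\theta\,(\mu_0\psi M-i\partial_h\tilde\psi)+\tilde\theta\,(\mu_0M\tilde\psi+i\bar\partial\psi). \tag{9}$$

We may now strip off the odd coefficients. What remains is a Dirac operator with a mass term. Its index is zero, because $\deg\mathcal L=g-1$, where $g$ is the genus, and so $\chi(\operatorname{End}E\otimes\mathcal L)=0$.

Let $(\psi,\tilde\psi)$ be in its kernel. Multiply the two components by $\psi^*$ and $\tilde\psi^*$ respectively, take traces, add, and integrate against $i\,dz\wedge d\bar z$. Put $J=\int\operatorname{tr}(\tilde\psi^*\bar\partial\psi)$. Integration by parts gives $\int\operatorname{tr}(\psi^*\partial_h\tilde\psi)=-\bar J$, so
$$i(J+\bar J)+\int\mu_0\bigl(|\psi\phi|^2+|\tilde\psi^*\phi|^2\bigr)=0 .$$
The first term is imaginary, and $\mu_0$ has constant sign. Hence $\psi\phi=\tilde\psi^*\phi=0$, and the mass terms in (9) vanish. Then $\bar\partial\psi=\bar\partial\tilde\psi^*=0$. So $\psi$ and $\tilde\psi^*$ are odd endomorphisms, and they are zero.

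c) *$q$ odd, case (II).* Now $H\equiv h$ modulo $\mathfrak m$, and
$$TU=-\omega_0^{-1}\tilde\delta\bigl(\delta U+[\alpha,U]\bigr)-R\,\theta\partial_\theta U+MU .$$
The coefficient of $\theta$ is $-\omega_0^{-1}\bar\partial(\partial_h-w_z)\psi-R\psi+M\psi$. Commuting the two derivatives produces $[K_h,\psi]+R\psi$, and $K_h=\tau-M$. Therefore
$$TU=\theta\,(\bar\partial^*\bar\partial\psi+\psi M)+\tilde\theta\,(\partial_h^*\partial_h\tilde\psi+M\tilde\psi).$$
Both operators are elliptic and self-adjoint. Their quadratic forms are $\|\bar\partial\psi\|^2+\|\psi\phi\|^2$ and the same expression in $\tilde\psi^*$. They are positive by hypothesis. ∎

### 3. The theorem

**Theorem 3.** *Let $\mathcal X$ be a smooth proper supercurve of dimension $(1,1)$ over $\Lambda$, with a metric of type (I) or (II), and let $\tau$ be admissible. For a pair $(E,\phi)$ on $X$, the following conditions are equivalent.*

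1. *The pair is $c$-stable and $\operatorname{Hom}(\operatorname{Coker}\phi,E\otimes\mathcal L)=0$.*
2. *After every base change of Grassmann algebras $\Lambda\to\Lambda'$, every superpair extending $(E,\phi)$ has exactly one metric solving the supervortex equation (5).*

*Proof.* Assume 1. The hypotheses are preserved by base change, so we may take $\Lambda'=\Lambda$. By Lemma 2 and Theorem 2, there is exactly one solution modulo $\mathfrak m$. Lift it to a metric $H$ by a partition of unity.

Suppose that $\mathcal F(H)\equiv0$ modulo $\mathfrak m^q$. By (8) and Lemma 3, there is a correction $H(1+U)$ which solves the equation modulo $\mathfrak m^{q+1}$. Since $\mathfrak m$ is nilpotent, we reach a solution in finitely many steps. If two solutions agree modulo $\mathfrak m^q$, the injectivity of $T$ shows that they agree modulo $\mathfrak m^{q+1}$. So the solution is unique.

Assume 2. Taking $\Lambda'=\mathbb C$, Lemma 2 shows that (1) has exactly one solution. By Theorem 2 the pair is stable. Now take the base change $\Lambda\to\mathbb C\to\mathbb C[\eta]$, with $\eta$ odd, and the constant superpair, with its solution $H$. If $\psi$ is an odd endomorphism, $1+\theta\eta\psi$ is an automorphism of $(\mathcal E,\Phi)$. So $H(1+\theta\eta\psi)$ is also a solution, and uniqueness gives $\psi=0$. ∎

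**Example.** Stability does not exclude odd endomorphisms. On a SUSY-curve of genus $g\ge2$, take a non-split extension
$$0\to\mathcal O_X\xrightarrow{\ \phi\ }E\to\mathcal L\to0 .$$
Every line subbundle of $E$ has degree at most $g-2$, so the pair is $c$-stable for $c=g-\frac54$. But $\phi\otimes1$ is a non-zero map from $\operatorname{Coker}\phi=\mathcal L$ to $E\otimes\mathcal L$.

**Remark 1.** If the data depend smoothly on real parameters, so does the solution. For the reduced metric this follows from the implicit function theorem. The later steps only invert smooth families of elliptic operators.

**Remark 2.** Suppose that $\Lambda$ has a conjugation, that $\widetilde{\mathcal X}$ is the complex conjugate of $\mathcal X$, and that $\gamma$ is a real operator. Take for $(\widetilde{\mathcal E},\tilde\Phi)$ the complex conjugate of $(\mathcal E,\Phi)$. The expression
$$H\mathcal F(H)=\sum\gamma^{lj}\bigl(\tilde\partial_l\partial_jH-(\tilde\partial_lH)H^{-1}\partial_jH\bigr)+H\Phi\Phi^\dagger H-\tau H$$
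shows that $H^\dagger$ is a solution whenever $H$ is. By uniqueness $H=H^\dagger$, so the supervortex is unitary to all orders.

### 4. The supervariety of supervortices

Let $\mathcal X^c$ be the conjugate supercurve of [9], also called the dual supercurve. Its points are the positive superdivisors of degree 1 of $\mathcal X$. For non-split $\mathcal X$ it is constructed in [8] and [2, §2.2]. For a SUSY-curve, $\mathcal X^c=\mathcal X$.

**Theorem 4.** *Let $0\le p<c$. The gauge classes of supervortices of rank $r$ and degree $p$ correspond bijectively to the isomorphism classes of superpairs of that rank and degree for which $\phi$ is generically surjective. The bijection commutes with base change.*

*In particular, for $r=N=1$, the moduli space of supervortices of vortex number $p<c$ is the smooth supermanifold underlying $S^p\mathcal X^c$. For $p>c$ it is empty.*

A point of this smooth supermanifold is a point of $S^p\mathcal X^c$ together with a point of $S^p\widetilde{\mathcal X}^c$ over the same divisor of $X$. In the unitary setting of Remark 2, the first point determines the second.

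*Proof.* We first compare stability with generic surjectivity, as in [3, Proposition 3.14].

Take a supervortex, and let $E'$ be the saturation of $\operatorname{Im}\phi$, so that $\deg E'\ge0$. If $E'\ne E$, Lemma 2 and Theorem 2 give $p\ge\deg(E/E')\ge c$, which is false. So $\phi$ is generically surjective.

Conversely, let $\phi$ be generically surjective. Every quotient bundle of $E$ has non-negative degree, so every subbundle has degree at most $p<c$. The second condition of Definition 1 is vacuous. Thus the pair is stable. It has no odd endomorphisms, because $\operatorname{Coker}\phi$ is a torsion sheaf. The bijection now follows from Lemma 1 and Theorem 3.

Let $r=N=1$. If $p>c$, Theorem 2 excludes solutions. Otherwise, apply Weierstrass preparation over $\Lambda[\theta]_0$. An even section with non-zero reduction is locally a unit times a polynomial
$$z^m-(a_1+\theta b_1)z^{m-1}+\dots+(-1)^m(a_m+\theta b_m).$$
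So the classes of the pairs $(\mathcal E,\Phi)$ are the positive superdivisors of degree $p$. By [9, Theorem 6], these are represented by $S^p\mathcal X^c$.

That theorem is stated for a supercurve over a field, but it extends to our case. The sum of $p$ superdivisors of degree 1 is intrinsically defined, so the assertion is local. On a disjoint union of coordinate discs the family $\mathcal X$ is constant. There the assertion is that the coefficients of $\prod(z-z_i-\theta\theta_i^c)$ are coordinates on the supersymmetric product, which is the computation in [9, Corollary 1 and Lemma 4]. The same argument applies to $\widetilde{\mathcal X}$. ∎

## 5. The case of SUSY-curves

### 1. The Yang–Mills–Higgs functional

Let $\mathcal X$ and $\widetilde{\mathcal X}$ be SUSY-curves. Densities are then the sections of the Berezinian of $\Sigma$. The integral of a density supported in a chart is the integral of its coefficient of $i\theta\tilde\theta$ against $i\,dz\wedge d\bar z$. Total derivatives by $D$ or $\tilde D$ integrate to zero.

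A connection with curvature of type $(1,1)$ amounts to an arbitrary pair of covariant derivatives $\nabla'$ along $D$ and $\nabla''$ along $\tilde D$ (compare [14]). The other components are $\nabla_z=\nabla'^2$ and $\nabla_{\tilde z}=\nabla''^2$. The connection is flat exactly when the density $F=i\{\nabla',\nabla''\}$ vanishes. We have
$$\int_\Sigma\operatorname{tr}F=2\pi p. \tag{10}$$

Indeed, $\operatorname{tr}F$ is the curvature of $\det\mathcal V$, and a change of connection alters it by total derivatives. Line bundles on $\Sigma$ are classified by their degree, because the sheaf of nilpotents is fine. So we may compute with the bundle glued by $z^p$ around a coordinate disc. Choose on it a metric which is trivial outside the disc and depends only on $z,\tilde z$ inside. Then (10) is the classical formula.

The superfield form of the Yang–Mills–Higgs functional is
$$YMH_\tau=\int_\Sigma\Bigl(\tfrac12\mu^{-1}\operatorname{tr}F^2+i\operatorname{tr}(\nabla'\Phi^*\,\nabla''\Phi-\nabla''\Phi^*\,\nabla'\Phi)+\tfrac12\mu\operatorname{tr}(\Phi\Phi^*-\tau)^2\Bigr).$$
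Integration by parts gives
$$\int_\Sigma\operatorname{tr}(F\Phi\Phi^*)=-i\int_\Sigma\operatorname{tr}(\nabla'\Phi^*\,\nabla''\Phi+\nabla''\Phi^*\,\nabla'\Phi).$$
Together with (10), this yields
$$YMH_\tau=2\pi p\tau+\int_\Sigma\Bigl(\tfrac12\mu\operatorname{tr}(\mu^{-1}F+\Phi\Phi^*-\tau)^2+2i\operatorname{tr}(\nabla'\Phi^*\,\nabla''\Phi)\Bigr).$$
Thus, in case (I), the equations (4) are the Bogomolny equations of this functional. Supervortices are critical points, with value $2\pi p\tau$.

### 2. The curvature hypothesis

When $\sigma$ is constant, $c>0$ means $\tau\sigma<0$. In this range the condition $\tau+\sigma\le0$ is sharp.

**Theorem 5.** *Let $\tau$ and $\sigma$ be constants with $\tau\sigma<0<\tau+\sigma$. Take a positive divisor of degree $p\ge1$ on a SUSY-curve over $\mathbb C$. There is a superconformal metric with reduced supercurvature $\sigma$ for which $p>c$, and yet the divisor carries two inequivalent supervortices.*

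*Proof.* Now $a=-\tau-\sigma<0$ and $t=-\tau\sigma>0$. Put $f(x)=x^2+ax-t$. By (6), we must solve $K_h+f(M)=0$.

Choose a metric $h$ on the line bundle of the divisor with positive curvature form $\Omega$, of integral $2\pi p$. Scale it so that $M<-a/2$. Define $\omega=-\Omega/f(M)$, and choose $\mu_0$ with $\mu_0^2=\omega_0$. Then $h$ is a solution, and
$$2\pi c=\int t\,\omega<-\int f(M)\,\omega=2\pi p .$$

The metric $he^u$ is a solution when
$$-\Delta u+f(Me^u)-f(M)=0 .$$
A small constant $\varepsilon>0$ is a subsolution, because $f$ decreases on $[0,-a/2]$. Choose a smooth function $u_1$ with $-\Delta u_1\ge a^2/4$ near the zeros of $M$. We always have $f(Me^u)-f(M)\ge-a^2/4$, so $u_1+C$ is a supersolution for large $C$. The method of sub- and supersolutions gives a solution $u\ge\varepsilon$. The two supervortices have different $|\phi|^2$, so they are inequivalent. ∎

### 3. Flat connections and Higgs bundles

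Let $(E,\varphi\,dz)$ be a stable Higgs bundle of degree zero. By [15] and [22], it has a metric $h$ with
$$\omega_0K_h+[\varphi,\varphi^*]=0 .$$
Adding $\pm(\varphi\,dz+\varphi^*d\bar z)$ to the Chern connection gives two flat connections, with monodromies $\rho^\pm$. By [7] and [10], every irreducible representation of $\pi_1(X)$ arises as some $\rho^+$.

**Definition 5.** A *harmonic superbundle* is a bundle on $\Sigma$ with covariant derivatives $\nabla',\nabla''$ and odd endomorphism-valued fields $\Psi,\Psi^*$, transforming like $D,\tilde D$, such that
$$\{\nabla',\nabla''\}+\{\Psi,\Psi^*\}=0,\qquad\{\nabla'',\Psi\}=0,\qquad\{\nabla',\Psi^*\}=0. \tag{11}$$

The classical solution defines a harmonic superbundle over $\mathbb C$:
$$\nabla'=D+\theta\alpha,\qquad\nabla''=\tilde D,\qquad\Psi=\theta\varphi,\qquad\Psi^*=\tilde\theta\varphi^*. \tag{12}$$

A harmonic superbundle determines a Higgs bundle $(\operatorname{Ker}\nabla'',\Psi)$ on $\mathcal X$ and, as in Lemma 1, another one on $\widetilde{\mathcal X}$. It also determines the two flat connections $(\nabla'\pm\Psi,\nabla''\pm\Psi^*)$.

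A *lifting* of an object defined over $\mathbb C$ is an object over $\Lambda$ identified with it modulo $\mathfrak m$.

**Theorem 6.** *If $H^0(X,\operatorname{End}E\otimes\mathcal L)=0$, these constructions give bijections between the isomorphism classes of:*

1. *liftings of $(E,\varphi)$ to $\mathcal X$, together with liftings of its complex conjugate to $\widetilde{\mathcal X}$;*
2. *liftings of the harmonic superbundle (12);*
3. *pairs of liftings of $\rho^+$ and $\rho^-$ to representations in $GL_r(\Lambda_0)$.*

*If $H^0(X,\operatorname{End}E\otimes\mathcal L)\ne0$, some lifting of $(E,\varphi)$ to the split curve over $\mathbb C[\eta]$ comes from no harmonic superbundle.*

*Proof.* a) *From 1 to 2.* As in Lemma 1, we must find a metric $H\equiv h$ modulo $\mathfrak m$ such that
$$i\tilde D(H^{-1}DH)+i\{\Psi,H^{-1}\tilde\Psi H\}=0, \tag{13}$$
where $\tilde\Psi$ is the matrix of the Higgs field on $\widetilde{\mathcal X}$. The linearization is
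$$TU=i\tilde D[\nabla',U]+i\{\Psi,[\Psi^*,U]\}.$$
In components,
$$T(\theta\psi+\tilde\theta\tilde\psi)=i\tilde\theta\,\bar\partial\psi-i\theta\,\partial_h\tilde\psi,$$
$$T(v+i\theta\tilde\theta v')=-v'+i\theta\tilde\theta\bigl(\omega_0\Box v+[\varphi,[\varphi^*,v]]\bigr).$$

The first operator is injective by hypothesis and has index zero, so it is bijective. The operator acting on $v$ is elliptic and self-adjoint, with quadratic form $\|\partial_hv\|^2+\|[\varphi^*,v]\|^2$. Its kernel consists of the constant scalars, because a stable Higgs bundle is simple. So the kernel of $T$ consists of the constant scalars, and its image consists of the densities whose trace has integral zero.

For every $H$, the trace of the left side of (13) has integral zero. This follows from (10) and from $\operatorname{tr}\{\Psi,\Psi^*\}=0$. The induction in the proof of Theorem 3 therefore gives a solution, unique up to an even scalar in $1+\mathfrak m$. This scalar does not change the harmonic superbundle.

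b) *From 3 to 2.* The representations define flat bundles $\mathcal V^\pm$ on $\Sigma$. Choose an isomorphism $G\colon\mathcal V^+\to\mathcal V^-$ lifting the identity. Use it to write the two connections on $\mathcal V^+$ as $(\nabla'\pm\Psi,\nabla''\pm\Psi^*)$.

Their flatness is equivalent to the first equation of (11) together with the sum of the other two. It remains to choose $G$ so that $\{\nabla'',\Psi\}=0$.

Replacing $G$ by $G(1+U)$ changes $\Psi$ by $-\frac12[\nabla'-\Psi,U]$ and $\nabla''$ by $\frac12[\nabla''-\Psi^*,U]$, to first order. By the Jacobi identity, it changes $\{\nabla'',\Psi\}$ by $\frac i2TU$. Also $\operatorname{tr}\{\nabla'',\Psi\}=\tilde D\operatorname{tr}\Psi$ has integral zero. The same induction gives $G$, unique up to a scalar.

c) *The remaining case.* If $H^0\ne0$, then $H^1(X,\operatorname{End}E\otimes\mathcal L)\ne0$ by Riemann–Roch. Let $\beta$ be a Dolbeault representative of a non-zero class. Put
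$$\nabla''=\tilde D+\tilde\theta\theta\eta\beta,\qquad\Psi=\theta\varphi .$$
These anticommute, so they define a lifting of $(E,\varphi)$. Any lifting of $\nabla'$ has the form $D+\theta\alpha+\eta(\xi+\theta\tilde\theta\xi')$, where $\xi$ is a smooth section of $\operatorname{End}E\otimes\mathcal L$. The coefficient of $\tilde\theta$ in the first equation of (11) is then $\eta(\bar\partial\xi-\beta)$, which cannot vanish. ∎

In the setting of Remark 2, conjugation exchanges the two members of each pair in 1 and in 3. Taking fixed points, we obtain a bijection between the liftings of $(E,\varphi)$ to $\mathcal X$ and the liftings of $\rho^+$. This is the non-abelian Hodge correspondence for SUSY-curves.

With $\Psi=\tilde\Psi=0$, step a) gives the Narasimhan–Seshadri theorem. If $E$ is stable of degree zero and $H^0(X,\operatorname{End}E\otimes\mathcal L)=0$, every lifting of $E$ to $\mathcal X$ has a flat Hermitian metric, unique up to a constant.

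If $g\ge2$ and $H^0(X,\mathcal L)=0$, this hypothesis holds for the general stable bundle, by semicontinuity from the trivial bundle. If $H^0(X,\mathcal L)\ne0$ it never holds, and in rank one we recover the phenomenon found in [14]. Theorem 4 has no such exception, because the mass term in (9) removes the fermionic zero modes.
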